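\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theor}[section]
\newtheorem{theorem}[thm]{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{\textbf{Remark}}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}

\begin{document}

\title{Nondegeneracy and stability of thick Norbury vortex rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the steady vortex rings of uniform relative vorticity that branch from Hill's spherical vortex. Their uniqueness and stability have been known only by perturbation, near Hill's vortex or for thin cores. We prove that a ring of Morse index one is nondegenerate whenever the fluid at its center moves at least twice as fast as the ring. No smallness is assumed. It follows that Norbury's branch has no turning point, and consists of orbitally stable rings, at least until this inequality fails. The branch contains every ring of index one whose circulation is at least $13/16$ of the circulation of the Hill's vortex with the same impulse. The proof uses the conjugate function of a kernel element and the translation mode, whose positivity gives a sign to the curvature term in a Pohozaev identity. Uniqueness for every value of the flux remains open.
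\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Norbury's vortex rings: Norbury (1972, 1973)}\ \\

For an axi-symmetric flow without swirl, the three-dimensional incompressible Euler equations reduce to the transport of the relative vorticity $\xi=\omega^\theta/r$:
\begin{equation}\label{euler}
\partial_t\xi+u\cdot\nabla\xi=0,\qquad u=\frac{-\psi_z e_r+\psi_r e_z}{r},\qquad -\Big(\psi_{rr}-\frac{\psi_r}{r}+\psi_{zz}\Big)=r^2\xi .
\end{equation}
We write $\psi=\mathcal G[\xi]$ for the decaying stream function, and $\Pi=\{(r,z)\,|\,r>0\}$. The flow conserves the energy, the impulse and the circulation,
$$E[\xi]=\frac12\int_{\R^3}\xi\,\mathcal G[\xi]\,dx,\qquad \mu[\xi]=\frac12\int_{\R^3}r^2\xi\,dx,\qquad \nu[\xi]=\int_{\R^3}\xi\,dx .$$

\begin{defn}\label{def_ring}
A \emph{ring} with speed $W>0$ and flux $\gamma>0$ is a non-empty bounded connected open set $D\subset\Pi$ such that $\psi=\mathcal G[1_D]$ is even in $z$, $\psi_z<0$ for $z>0$, and
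\begin{equation}\label{ring}
D=\Big\{\psi-\frac12Wr^2-\gamma>0\Big\}.
\end{equation}
\end{defn}

A ring gives the traveling wave $1_D(r,z-Wt)$ of \eqref{euler}. The dilate $sD$ is a ring with speed $s^2W$ and flux $s^4\gamma$. For $\gamma=0$, the only solution of \eqref{ring} is Hill's vortex \cite{Hill}, the ball of radius $a$ with $W=2a^2/15$. This is the theorem of Amick--Fraenkel \cite{AF86}.

Norbury \cite{Nor72} constructed rings close to Hill's vortex. From his computations \cite{Nor73} he proposed that one family joins them to the thin rings of Fraenkel \cite{Fra70}. Variational constructions are due to Fraenkel--Berger \cite{FB74} and Friedman--Turkington \cite{FT81}. Amick--Turner \cite{AT88} found an unbounded continuum of solutions, and Qin--Zhan \cite{QZ} recently showed that it reaches every flux.

Choi \cite{Choi} proved the orbital stability of Hill's vortex by combining \cite{FT81} with \cite{AF86}. He pointed out in \cite[Remark 1.9]{Choi} that the obstacle for $\gamma>0$ is uniqueness. Since then, uniqueness and stability have been obtained at the two ends of the family: near Hill's vortex \cite{AF88,CQZZ,QZ}, and for thin cores \cite{CQYZZ,CLQZZ,QZ}. These proofs compare the ring with a ball or with a Rankine vortex, and they give no explicit range of validity. The intermediate range is listed as open in \cite{QZ} and \cite{AJQZ}. In this paper we give an argument that uses no limiting profile.

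\subsection{Main Theorems \ref{thm_main}, \ref{thm_nondeg}, \ref{thm_branch}: uniqueness, nondegeneracy and stability}\ \\

We attach two numbers to a ring. The first is the velocity of the fluid at the origin,
$$u_c=u^z(0).$$
The second is the \emph{fullness}
$$\beta=\frac{\nu[1_D]}{(4/3)\pi a^3},\qquad\mbox{where $a$ solves}\quad \mu[1_D]=\frac{4\pi}{15}a^5 .$$
Thus $\beta$ compares the circulation of the ring with that of the Hill's vortex of equal impulse. Both $u_c/W$ and $\beta$ are invariant under dilations. For Hill's vortex, $u_c/W=5/2$ and $\beta=1$.

The Morse index of a ring is that of the elliptic problem \eqref{ring} with $W$ and $\gamma$ fixed, among axi-symmetric variations. A ring is \emph{nondegenerate} if the kernel of the linearized problem is spanned by the translation in $z$. Precise definitions are in Subsection \ref{sub_lin}. The index is always at least one. Index one is the second-order condition for an extremizer under a single constraint, as in \cite{FB74}.

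\begin{defn}\label{def_stable}
A ring $D$ is \emph{stable} if for $\varepsilon>0$ there is $\delta>0$ with the following property. Let $\xi_0\geq0$ be axi-symmetric with $\xi_0,\,r\xi_0\in L^\infty(\R^3)$ and
$$\|\xi_0-1_D\|_{L^1\cap L^2(\R^3)}+\|r^2(\xi_0-1_D)\|_{L^1(\R^3)}\le\delta .$$
Then the solution of \eqref{euler} satisfies, for all $t\ge0$,
$$\inf_{\tau\in\R}\Big\{\|\xi(t,\cdot+\tau e_z)-1_D\|_{L^1\cap L^2(\R^3)}+\|r^2(\xi(t,\cdot+\tau e_z)-1_D)\|_{L^1(\R^3)}\Big\}\le\varepsilon .$$
\end{defn}

This is the notion of stability in \cite[Theorem 1.2]{Choi}. Our first result concerns an explicit range of rings.

\begin{theorem}\label{thm_main}
For each $\beta\in[13/16,1)$ there is, up to a dilation, exactly one ring of Morse index one with fullness $\beta$. This ring is nondegenerate and stable. No ring of index one has $\beta\geq1$.
\end{theorem}

The source of this theorem is the following criterion.

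\begin{theorem}\label{thm_nondeg}
Every ring of Morse index one with $u_c\geq2W$ is nondegenerate.
\end{theorem}

The criterion controls Norbury's branch beyond the range of Theorem \ref{thm_main}.

\begin{theorem}\label{thm_branch}
Fix $W=2/15$. There exist $\gamma_*\in(0,\infty]$ and a $C^1$ curve of rings $\{D_\gamma\}_{0<\gamma<\gamma_*}$, where $D_\gamma$ has flux $\gamma$, such that:
\begin{enumerate}
\item $D_\gamma$ tends to Hill's vortex on the unit ball as $\gamma\to0$, and its fullness is strictly decreasing in $\gamma$.
\item Each $D_\gamma$ has Morse index one, is nondegenerate, and is stable.
\item If $\gamma_*<\infty$, then $D_\gamma$ converges along a sequence $\gamma\to\gamma_*$ to a ring, and every such limit satisfies $u_c<2W$.
\end{enumerate}
The rings of Theorem \ref{thm_main} lie on this curve.
\end{theorem}

\begin{rem}
The set of maximizers in \cite{Choi} is the orbit of Hill's vortex when $\mu\nu^{-5/3}\le M_1$, with a sharp constant $M_1$. A ring has $\mu\nu^{-5/3}=M_1\beta^{-5/3}$. Hence Theorem \ref{thm_main} gives a stable toroidal ring for every value of $\mu\nu^{-5/3}$ in $(M_1,1.41M_1]$.
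\end{rem}

\begin{rem}
The number $13/16$ comes from a rough estimate, and the condition $u_c\ge2W$ should hold much longer. For a ring of radius $R$ and core radius $\epsilon$, Kelvin's formula gives $u_c/W\approx2\pi/(\log(8R/\epsilon)-1/4)$. This equals $2$ at $\epsilon/R\approx0.27$, while Norbury's parameter $\epsilon/R$ runs over $(0,\sqrt2]$. This computation is heuristic and is not used below.
\end{rem}

\begin{rem}\label{rem_short}
Our results fall short of uniqueness for the whole family in two ways. We do not exclude a turning point with $u_c<2W$. We also do not exclude rings of higher Morse index, so we do not claim that the rings $D_\gamma$ are the global maximizers of \cite{FT81}.
\end{rem}

\subsection{Ideas of proof}\ \\

Suppose that a ring of index one has an even kernel element $\chi$. By Courant's argument, $\chi$ has two nodal domains. Following C.-S. Lin \cite{Lin}, one would like to contradict this by testing $\chi$ against the solutions generated by symmetries. In a planar domain there are three of them: two translations and a dilation. For a ring the radial translation is missing. The corresponding Pohozaev identity contains the integral
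\begin{equation}\label{bulk}
\int_\Pi r\,v_z\chi_z\,drdz,\qquad v=\psi/r^2,
\end{equation}
which comes from the curvature of the vortex lines. Its integrand changes sign, and the position of the nodal line of $\chi$ is unknown.

The new point is that \eqref{bulk} is nevertheless positive. The translation mode $P=-v_z$ is positive for $z>0$ and solves the same equation as $\chi$. So the current $r^3(P\nabla\chi-\chi\nabla P)$ has a stream function $H$, which obeys the maximum principle. The nodal information is needed only on the line $z=0$, where it gives $H\geq0$. Hence $H\ge0$ in the whole quadrant, and we use this twice.
\begin{enumerate}
\item The integral \eqref{bulk} is a positive multiple of $\int r^{-3}H$.
\item Since $H$ vanishes on the axis, $\chi/P$ is monotone along the axis.
\end{enumerate}
Fact (2) gives signs to the variations of impulse and circulation. By Chebyshev's integral inequality, it also bounds the boundary term of the Pohozaev identity from below. Together with (1), this forces $u_c<2W$.

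To obtain the explicit range, we show that the distance from the origin increases along the boundary of the core, from its inner edge to its outer edge. This bounds $u_c$ from below in terms of $\beta$. The rest is continuation, for which we use the a priori bounds of \cite{QZ}, and a coercivity estimate of the kind introduced by Wan--Pulvirenti \cite{WP85}.

\subsection{Other related works}\ \\

The identity that we linearize is the steady form of the monotonicity formula for $\int z\xi\,dx$ used by Choi--Jeong \cite{CJ}. Stream functions of quotients of solutions are a classical tool for planar elliptic equations. The five-dimensional formulation is due to Ni \cite{Ni}. The second variation at Hill's vortex was studied by Wan \cite{Wan88}, and its positivity on odd functions for a general ring appears in \cite{QZ}. Protas \cite{Pro} found numerically that the boundaries of thick rings are linearly unstable. Definition \ref{def_stable} allows the shedding of thin filaments, so it does not exclude such growth.

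Section \ref{sec_pre} contains preliminaries. In Section \ref{sec_main} we state three propositions and deduce Theorems \ref{thm_main} and \ref{thm_branch} from them and Theorem \ref{thm_nondeg}. We prove Theorem \ref{thm_nondeg} in Section \ref{sec_nondeg}, and the propositions in Sections \ref{sec_thick}--\ref{sec_stab}.

\section{Preliminaries}\label{sec_pre}

\subsection{Five-dimensional formulation: Ni (1980)}\ \\

We regard functions of $(r,z)$ as functions of $x=(x',z)\in\R^4\times\R$ with $r=|x'|$, and set
$$\Delta=\partial_r^2+\frac3r\partial_r+\partial_z^2,\qquad dm=r^3drdz,\qquad N=(-\Delta)^{-1},\qquad\langle x\rangle=1+|x| .$$
Then $\mathcal G[\xi]=r^2N[\xi]$, and on the axis
\begin{equation}\label{axis}
N[\xi](0,z)=\frac14\int_\Pi\frac{\xi(r',z')\,dm(r',z')}{(r'^2+(z-z')^2)^{3/2}} .
\end{equation}
For a ring we put
$$v=N[1_D],\quad F=v-\frac W2-\frac\gamma{r^2},\quad P=-v_z,\quad M=\int_Ddm,\quad\Gamma=\int_Dr^{-2}dm .$$
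Thus $D=\{F>0\}$, $\mu[1_D]=\pi M$, $\nu[1_D]=2\pi\Gamma$ and $u_c=2v(0)$. Since $r^{-2}$ is harmonic off the axis, $-\Delta F=1_{\{F>0\}}$ in $\Pi$. The core has the form
$$D=\{r_1<r<r_2,\ |z|<g(r)\},\qquad r_1>0 .$$

\begin{lem}\label{lem_reg}
We have $F<0$ on $\Pi\setminus\overline D$ and $\nabla F\neq0$ on $\partial D$. The boundary $\partial D$ is a smooth Jordan curve, $v$ is smooth up to it from each side, and $P_z(r,0)>0$ for $r>0$ (as a one-sided value at $r_1,r_2$).
\end{lem}

\begin{proof}
In $\{z>0\}$ we have $P>0$ and $-\Delta P=-\partial_z1_D\geq0$. Since $P=0$ on $\{z=0\}$, Hopf's lemma gives $P\geq cz$ near each point $(r,0)$.

Put $y=r^2/2$ and $\Psi=r^2F$. On $\{z=0\}$, outside $[r_1,r_2]$, the equation reads $\Psi_{yy}=P_z>0$. Moreover $\Psi=-\gamma$ at $y=0$, $\Psi=0$ at $r_1$ and $r_2$, and $\Psi\to-\infty$ as $y\to\infty$. By convexity, $\Psi(\cdot,0)<0$ outside $[r_1,r_2]$ and $\Psi_y\neq0$ at $r_1$ and $r_2$. For $z\ne0$ we have $F_z\neq0$.

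Hence $\partial D$ is a $C^{1,\alpha}$ curve. If it is $C^{k,\alpha}$, then the potential $v$ is $C^{k+1,\alpha}$ up to it from each side. So its level curve $\{F=0\}$ is $C^{k+1,\alpha}$, and smoothness follows by induction.
\end{proof}

\subsection{The linearized problem}\label{sub_lin}\ \\

Let $\delta_F=ds/|\nabla F|$ on $\partial D$ and $d\sigma=r^3\delta_F$. Let $\mathcal H$ be the space of cylindrically symmetric functions in $D^{1,2}(\R^5)$. We define
$$Q(\chi,\zeta)=\int\nabla\chi\cdot\nabla\zeta\,dm-\int\chi\zeta\,d\sigma,\qquad Q(\chi)=Q(\chi,\chi).$$
The \emph{Morse index} is the largest dimension of a subspace of $\mathcal H$ on which $Q$ is negative definite. The kernel of $Q$ consists of the solutions of $-\Delta\chi=\chi\delta_F$. They are single layer potentials, hence Lipschitz and smooth up to $\partial D$ from each side, with
\begin{equation}\label{decay}
|\chi|\lesssim\langle x\rangle^{-3},\qquad|\nabla\chi|\lesssim\langle x\rangle^{-4}.
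\end{equation}

We also use the compact positive operator $\K\eta=N[\eta\delta_F]|_{\partial D}$ on $L^2(\sigma)$. Its eigenvalues are the min-max values of $\int\chi^2d\sigma/\int|\nabla\chi|^2dm$ on $\mathcal H$. Both $Q$ and $\K$ split into even and odd parts in $z$.

Differentiating the equation gives $-\Delta P=P\delta_F$. On odd functions $\K$ has a positive kernel on the upper arc, and $P>0$ there. By the Perron--Frobenius theorem, the top odd eigenvalue is $1$ and is simple. In particular,
\begin{equation}\label{odd}
Q\ge0\quad\mbox{on odd functions, with equality only on }\R P .
\end{equation}
Let $\lambda_1\geq\lambda_2\geq\cdots$ be the even eigenvalues of $\K$.

The dilation produces the functions
$$\widetilde Z=x\cdot\nabla v-2v\in\mathcal H,\qquad w=W+\frac{4\gamma}{r^2},\qquad Z=x\cdot\nabla F-2F=\widetilde Z+w .$$
Since $-\Delta\widetilde Z=x\cdot\nabla1_D=Z\delta_F$, we have $-\Delta Z=Z\delta_F$ in $\Pi$, and
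\begin{equation}\label{Z}
Q(\widetilde Z,\zeta)=\int w\zeta\,d\sigma\quad(\zeta\in\mathcal H),\qquad(I-\K)Z=w .
\end{equation}
The divergence theorem gives
\begin{equation}\label{Zmom}
\int Z\,d\sigma=-5M,\qquad\int Zr^{-2}d\sigma=-3\Gamma .
\end{equation}
Therefore $\int wZ\,d\sigma<0$ and $Q(\widetilde Z)=\int w(Z-w)\,d\sigma<0$, so $\lambda_1>1$. In summary, a ring has index one if and only if $\lambda_2\le1$. It has index one and is nondegenerate if and only if $\lambda_2<1$.

\begin{lem}\label{lem_basic}
Let $\lambda_2\le1$.
\begin{enumerate}
\item If $\zeta\in\mathcal H$ is even, $\int w\zeta\,d\sigma=0$ and $Q(\zeta)=0$, then $\zeta\in\ker Q$.
\item If $\lambda_2<1$, then $I-\K$ is positive definite on the even functions orthogonal to $w$.
\item An element of $\ker Q$ that vanishes on an open set, or on the axis, is zero.
\end{enumerate}
\end{lem}

\begin{proof}
The form $Q$ has one negative direction, and $Q(\widetilde Z)<0$. So $Q\geq0$ on the $Q$-orthogonal complement of $\widetilde Z$, which by \eqref{Z} is $\{\int w\zeta\,d\sigma=0\}$. The Cauchy--Schwarz inequality on this complement gives (1). The same argument with $I-\K$ and $Z$ gives (2).

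A kernel element is harmonic on the two sides of $\partial D$, and each side is connected. If it vanishes on an open set, then it vanishes on $\partial D$, and so it is zero. Finally, a cylindrically symmetric harmonic function is determined near the axis by its values on the axis.
\end{proof}

\subsection{A priori bounds: Qin--Zhan (2026)}\ \\

We quote \cite[Theorems 1.1, 1.2 and Corollary 2.7]{QZ} in our normalization. A \emph{centered solution} is a set as in Definition \ref{def_ring} which need not be connected.

\begin{theorem}[\cite{QZ}]\label{thm_QZ}
Fix $W=2/15$.
\begin{enumerate}
\item For centered solutions with bounded flux, the cores lie in a fixed ball, and $v$ is bounded in $C^{1,\alpha}(\R^5)$ for each $\alpha<1$.
\item For each sufficiently small $\gamma>0$ there is exactly one centered solution.
\item As $\gamma\to\infty$, the core is contained in a disk whose radius tends to $0$ and whose distance from the axis tends to $\infty$.
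\end{enumerate}
\end{theorem}

\section{Proof of the main theorems}\label{sec_main}

\subsection{Propositions \ref{prop_thick}, \ref{prop_cont}, \ref{prop_stab}: thickness, continuation and coercivity}\ \\

We say that rings converge if their speeds and fluxes converge and their boundaries converge in $C^{1,1/2}$. The quantities $\beta$, $u_c$ and $\lambda_2$ are continuous under this convergence.

\begin{prop}\label{prop_thick}
Every ring with $\beta\geq13/16$ satisfies $u_c>2W$.
\end{prop}

\begin{prop}\label{prop_cont}
Fix $W=2/15$.
\begin{enumerate}
\item Near a ring with $\lambda_2<1$, the set of rings is a $C^1$ curve parametrized by $\gamma$. Along it, $d\beta/d\gamma<0$.
\item A sequence of rings with $\lambda_2\le1$ and $\gamma_n\to\gamma\in(0,\infty)$ has a subsequence converging to a ring.
\item For small $\gamma$, the centered solution is a ring with $\lambda_2<1$. It tends to Hill's vortex as $\gamma\to0$, in the sense that $v$ converges in $C^1(\R^5)$, and $\beta\to1$.
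\end{enumerate}
\end{prop}

\begin{prop}\label{prop_stab}
Every ring with $\lambda_2<1$ is stable.
\end{prop}

\subsection{Proof of Theorems \ref{thm_branch} and \ref{thm_main}}\ \\

\begin{proof}[Proof of Theorem \ref{thm_branch}]
By Theorem \ref{thm_QZ}(2) and Proposition \ref{prop_cont}(1), (3), the rings of small flux form a $C^1$ curve on which $\lambda_2<1$. Let $(0,\gamma_*)$ be the maximal interval to which it extends with $\lambda_2<1$. Assertions (1) and (2) follow from Propositions \ref{prop_cont} and \ref{prop_stab}.

If $\gamma_*<\infty$, limits exist by Proposition \ref{prop_cont}(2), and they satisfy $\lambda_2\le1$. A limit with $\lambda_2<1$ would allow us to extend the curve. So $\lambda_2=1$, and Theorem \ref{thm_nondeg} gives $u_c<2W$. The last sentence of the theorem is proved next.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Along the curve, $\beta$ decreases strictly from $1$, and it passes below $13/16$. If $\gamma_*<\infty$, this follows from Theorem \ref{thm_branch}(3) and Proposition \ref{prop_thick}. If $\gamma_*=\infty$, then $\beta\to0$ by Theorem \ref{thm_QZ}(3). Hence each value in $[13/16,1)$ is taken exactly once on the curve.

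Conversely, let $D$ have index one and $\beta\geq13/16$. After a dilation, $W=2/15$. Let $\gamma_0$ be its flux. By Proposition \ref{prop_thick} and Theorem \ref{thm_nondeg}, $\lambda_2<1$. We continue $D$ toward smaller flux, keeping $\lambda_2<1$, on a maximal interval $(\gamma_-,\gamma_0]$. The fullness increases in this direction.

If $\gamma_->0$, Proposition \ref{prop_cont}(2) gives a limit ring with $\lambda_2\le1$ and $\beta\geq13/16$. It again satisfies $\lambda_2<1$, which contradicts maximality. Thus $\gamma_-=0$. By Theorem \ref{thm_QZ}(2), this curve agrees with $D_\gamma$ for small flux. By Proposition \ref{prop_cont}(1) and the maximality of $\gamma_*$, we get $\gamma_0<\gamma_*$ and $D=D_{\gamma_0}$.
\end{proof}

\section{Nondegeneracy}\label{sec_nondeg}

In this section we prove Theorem \ref{thm_nondeg}. We assume that $\lambda_2\le1$ and that $\chi\neq0$ is an even element of $\ker Q$. Our goal is to show $u_c<2W$. We set
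$$\mathsf m=\int\chi\,d\sigma,\qquad\mathsf n=\int\chi r^{-2}d\sigma .$$
These are the variations of $M$ and $\Gamma$ induced by $\chi$. Since $\chi=N[\chi\delta_F]$, formula \eqref{axis} gives
\begin{equation}\label{mn}
\lim_{z\to\infty}z^3\chi(0,z)=\frac{\mathsf m}4,\qquad\int_\R2\chi(0,z)\,dz=\mathsf n .
\end{equation}
Taking $\zeta=\chi$ in \eqref{Z}, we get the dilation identity
\begin{equation}\label{dil}
W\mathsf m+4\gamma\mathsf n=0 .
\end{equation}

\subsection{A kernel element changes sign at most once on the equatorial line.}\ \\

\begin{lem}\label{lem_nodal}
There are no $r_a<r_b<r_c$ at which $\chi(\cdot,0)$ has strictly alternating signs.
\end{lem}

\begin{proof}
We work in the closed quadrant $\{r\geq0,\,z\geq0\}$. By \eqref{dil} and Lemma \ref{lem_basic}(3), $\chi$ takes both signs.

We claim that $\{\chi>0\}$ is connected. Otherwise, let $\chi_1,\chi_2\in\mathcal H$ be the even extensions of the restrictions of $\chi$ to two components. Testing the equation with them gives $Q(\chi_i,\chi_j)=0$ for all $i,j$. Some non-trivial combination of $\chi_1,\chi_2$ is orthogonal to $w$ in $L^2(\sigma)$, so it lies in $\ker Q$ by Lemma \ref{lem_basic}(1). It vanishes on $\{\chi<0\}$, which contradicts Lemma \ref{lem_basic}(3). In the same way, $\{\chi<0\}$ is connected.

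Now suppose that the signs at $r_a,r_b,r_c$ are $+,-,+$. A path in $\{\chi>0\}$ from $(r_a,0)$ to $(r_c,0)$ separates $(r_b,0)$ from the axis. Since $\{\chi<0\}$ is connected, $\chi\ge0$ on the axis. By \eqref{mn}, $\mathsf m\geq0$ and $\mathsf n\geq0$. Then \eqref{dil} forces $\mathsf n=0$, so $\chi$ vanishes on the axis. This contradicts Lemma \ref{lem_basic}(3). The signs $-,+,-$ are excluded by considering $-\chi$.
\end{proof}

\subsection{The conjugate function has a sign.}\ \\

The functions $P$ and $\chi$ are Lipschitz solutions of the same equation. Hence $r^3(P\nabla\chi-\chi\nabla P)$ is divergence free in the $(r,z)$-plane. There is a Lipschitz function $H$ on the closed quadrant such that
\begin{equation}\label{H}
H_z=r^3(P\chi_r-\chi P_r),\qquad H_r=-r^3(P\chi_z-\chi P_z),\qquad H(0,z)=0 .
\end{equation}
By \eqref{decay} and the decay of $P$, we have $|\nabla H|\lesssim r^3\langle x\rangle^{-8}$. Integrating from the axis along circles centered at the origin gives
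\begin{equation}\label{Hdecay}
|H|\lesssim r^4\langle x\rangle^{-8}.
\end{equation}

\begin{lem}\label{lem_H}
After replacing $\chi$ by $-\chi$ if necessary, $H\geq0$ in the quadrant, and $H\not\equiv0$.
\end{lem}

\begin{proof}
On $\{z=0\}$ we have $P=0$, so $H_r=r^3\chi P_z$ with $P_z>0$. By Lemma \ref{lem_nodal}, we can choose the sign of $\chi$ so that $H(\cdot,0)$ is first non-decreasing and then non-increasing. It vanishes at $r=0$ and at infinity. Hence $H(r,0)\geq0$.

In the open quadrant, $h=\chi/P$ is locally Lipschitz, and \eqref{H} reads
$$H_z=r^3P^2h_r,\qquad H_r=-r^3P^2h_z .$$
Therefore $\operatorname{div}(r^{-3}P^{-2}\nabla H)=0$ in the weak sense, where the divergence is the planar one. The coefficient is continuous and positive. Also $H$ is continuous up to the boundary, non-negative there, and tends to zero at infinity. The maximum principle gives $H\geq0$.

If $H\equiv0$, then $\chi=cP$ in the quadrant. On $\{z=0\}$, away from $r_1$ and $r_2$, we have $\chi_z=0<P_z$. So $c=0$, which is impossible.
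\end{proof}

\begin{lem}\label{lem_axis}
The function $h(z)=\chi(0,z)/P(0,z)$ is non-increasing on $(0,\infty)$. Moreover, $\mathsf m\le0\le\mathsf n$.
\end{lem}

\begin{proof}
The functions $P$ and $\chi$ are smooth near the axis, and $P(0,z)>0$ for $z>0$. By \eqref{H},
$$H(r,z)=-\frac{r^4}4P(0,z)^2h'(z)+o(r^4)\qquad\mbox{as }r\to0 .$$
So $H\geq0$ implies $h'\le0$. By \eqref{axis}, $z^4P(0,z)\to3M/4$. With \eqref{mn} this gives $h(z)/z\to\mathsf m/(3M)$ as $z\to\infty$. Hence $\mathsf m\le0$, and \eqref{dil} gives $\mathsf n\geq0$.
\end{proof}

\subsection{The Pohozaev identity in the radial direction}\ \\

Let $U=\psi_r/r=2v+rv_r$ be the axial velocity.

\begin{lem}\label{lem_poh}
We have
\begin{equation}\label{poh}
W\mathsf n=\int_\R2\chi(0,z)\,U(0,z)\,dz+4\int_0^\infty\!\!\int_0^\infty\frac H{r^3}\,drdz .
\end{equation}
\end{lem}

\begin{proof}
Let $\mathcal L=\partial_r^2-r^{-1}\partial_r+\partial_z^2$ and $\phi=r^2\chi$. Then $\mathcal L\phi=-r^2\chi\delta_F$.

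We apply $r^{-1}\partial_r$ to the equation $r^{-2}\mathcal L\psi=-1_D$. Here $r^{-2}\mathcal L=(r^{-1}\partial_r)^2+r^{-2}\partial_z^2$ and $\partial_r1_D=F_r\delta_F$. On $\partial D$ we have $2v=W+2\gamma/r^2$, so that $rF_r=U-W$. Thus
$$\mathcal LU=-(U-W)\delta_F+2v_{zz}.$$
Consequently, with the planar divergence,
$$\operatorname{div}\frac{\phi\nabla U-U\nabla\phi}r=\frac{\phi\,\mathcal LU-U\mathcal L\phi}r=Wr\chi\,\delta_F+2r\chi v_{zz}.$$
We integrate over $\Pi$. The vector field on the left is $O(|x|^{-6})$ at infinity. Its outward flux through the axis is $\int2\chi U\,dz$. After an integration by parts in $z$,
\begin{equation}\label{poh0}
W\mathsf n=\int_\R2\chi U\,dz+2\int_\Pi r\,v_z\chi_z\,drdz .
\end{equation}

Put $\mathsf H(r)=\int_0^\infty H(r,z)\,dz$. Since $P(r,0)=0$, \eqref{H} gives
$$\mathsf H'(r)=-2r^3\int_0^\infty P\chi_z\,dz=r^3\int_\R v_z\chi_z\,dz .$$
The last term of \eqref{poh0} therefore equals $2\int_0^\infty r^{-2}\mathsf H'\,dr=4\int_0^\infty r^{-3}\mathsf H\,dr$. The boundary terms vanish by \eqref{Hdecay}.
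\end{proof}

\subsection{Proof of the nondegeneracy theorem (Theorem \ref{thm_nondeg})}\ \\

\begin{proof}
Write $U(z)=U(0,z)=2v(0,z)$. It decreases strictly from $u_c$ to $0$ on $(0,\infty)$, and $2\chi(0,z)=h(z)\,|U'(z)|$. Let $z_*$ be the point where $U=u_c/2$. We observe that
$$\int_0^\infty\Big(U-\frac{u_c}2\Big)|U'|\,dz=\int_0^{u_c}\Big(s-\frac{u_c}2\Big)ds=0 .$$
Both $h$ and $U$ are non-increasing by Lemma \ref{lem_axis}, so
$$\int_0^\infty2\chi\Big(U-\frac{u_c}2\Big)dz=\int_0^\infty\big(h-h(z_*)\big)\big(U-U(z_*)\big)|U'|\,dz\geq0 .$$
By evenness and \eqref{mn}, the first term on the right of \eqref{poh} is at least $u_c\mathsf n/2$. Lemma \ref{lem_H} now gives
\begin{equation}\label{key}
\Big(W-\frac{u_c}2\Big)\mathsf n\ \geq\ 4\int_0^\infty\!\!\int_0^\infty\frac H{r^3}\,drdz\ >\ 0 .
\end{equation}
Since $\mathsf n\geq0$, we conclude that $u_c<2W$. Thus a ring of index one with $u_c\geq2W$ has no even kernel element. By \eqref{odd}, it is nondegenerate.
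\end{proof}

\section{Full rings are thick}\label{sec_thick}

This section proves Proposition \ref{prop_thick}. No assumption on the index is made.

\subsection{Monotonicity along spheres}\ \\

\begin{lem}\label{lem_polar}
The function $\varrho(r)=\sqrt{r^2+g(r)^2}$ is non-decreasing on $(r_1,r_2)$.
\end{lem}

\begin{proof}
Let $R=zF_r-rF_z$. The equation $-\Delta F=1_{\{F>0\}}$ is invariant under rotations of $\R^5$ and holds off the axis. The rotation in the $(x_1,z)$-plane produces the solution $(x_1/r)R$ of the linearized equation. Hence
$$-\Delta R+\frac3{r^2}R=R\,\delta_F\quad\mbox{in }\Pi .$$
For $z>0$,
$$R=\frac{2\gamma z}{r^3}+zv_r-rv_z\geq z\Big(\frac{2\gamma}{r^3}-\frac C{\langle x\rangle^4}\Big).$$
So $R>0$ for $z>0$ when $r$ is small or $|x|$ is large.

Let $\zeta$ be the odd extension of $\min(R,0)|_{\{z>0\}}$. It is Lipschitz with compact support in $\Pi$. Testing the equation gives $Q(\zeta)=-3\int r^{-2}\zeta^2dm$. By \eqref{odd}, $\zeta=0$, so $R\geq0$ for $z>0$. On the upper arc $g'=F_r/P$, and therefore $\varrho\varrho'=R/P\geq0$.
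\end{proof}

\subsection{Proof of Proposition \ref{prop_thick}}\ \\

\begin{proof}
Let $a$ be the radius in the definition of $\beta$, so that $M=4a^5/15$ and $\Gamma=2\beta a^3/3$.

$\bullet$ Step 1 - upper bound for the speed:

Put $I=\int_Dv\,dm$. The kernel of $N$ is symmetric and homogeneous of degree $-3$, so $\int_Dx\cdot\nabla v\,dm=-3I/2$. Since $F=0$ on $\partial D$, we also have $\int_Dx\cdot\nabla F\,dm=-5\int_DF\,dm$. These two identities give
$$7I=5WM+6\gamma\Gamma .$$
By the Riesz rearrangement inequality in $\R^5$, $I$ is at most its value for the ball of radius $a$, which is $2a^2M/21$. Hence
\begin{equation}\label{Wup}
W<\frac2{15}a^2 .
\end{equation}

$\bullet$ Step 2 - lower bound for the velocity at the center:

Consider the probability measure $d\pi=2rg(r)\,dr/\Gamma$ on $(r_1,r_2)$. We integrate \eqref{axis} in $z'$ and apply Jensen's inequality:
$$u_c=\int_{r_1}^{r_2}\frac{rg}\varrho\,dr=\frac\Gamma2\int\frac{d\pi}\varrho\geq\frac\Gamma2\Big(\int r^2d\pi+\int g^2d\pi\Big)^{-1/2}.$$
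Here $\int r^2d\pi=M/\Gamma=2a^2/(5\beta)$. By Lemma \ref{lem_polar}, $\varrho(r)\le r_2$ and
$$\Gamma(r):=\int_r^{r_2}2sg(s)\,ds\geq\int_r^{\varrho(r)}2s\sqrt{\varrho(r)^2-s^2}\,ds=\frac23g(r)^3 .$$
Using $\Gamma(r)$ as the variable of integration, we get
$$\int g^2d\pi\le\frac1\Gamma\int_0^\Gamma\Big(\frac{3s}2\Big)^{2/3}ds=\frac35\beta^{2/3}a^2 .$$
Together with \eqref{Wup}, this yields
$$\frac{u_c}W>\frac52\Big(\frac25\beta^{-3}+\frac35\beta^{-4/3}\Big)^{-1/2}.$$
For $\beta\geq13/16$ we have $\beta^{-3}<1.87$ and $\beta^{-4/3}<1.33$. The bracket is then less than $1.55<25/16$, and so $u_c>2W$.
\end{proof}

\section{Continuation}\label{sec_cont}

This section proves Proposition \ref{prop_cont}. Throughout, $W=2/15$.

\subsection{Local curve and monotonicity of the fullness}\ \\

\begin{proof}[Proof of Proposition \ref{prop_cont}(1)]
Let $D_0$ be a ring with $\lambda_2<1$. For a small even $\omega\in C^{1,1/2}(\partial D_0)$, let $D^\omega$ be bounded by the normal graph of $\omega$ over $\partial D_0$. Let $\mathcal F(\omega,\gamma)\in C^{1,1/2}(\partial D_0)$ be the value of $N[1_{D^\omega}]-W/2-\gamma/r^2$ on that graph.

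We pull back by a diffeomorphism which depends linearly on $\omega$, maps $D_0$ onto $D^\omega$, and is the identity away from $\partial D_0$. The potential then solves a divergence form equation whose $C^{0,1/2}$ coefficients and bounded right-hand side depend smoothly on $\omega$. By Schauder theory, $\mathcal F$ is $C^1$. Its derivative in $\omega$ at $D_0$ is
$$\omega\mapsto-(I-\K)(|\nabla F|\omega).$$
Here $\K$ is compact on $C^{1,1/2}(\partial D_0)$. Since $\lambda_2<1<\lambda_1$, the derivative is invertible on even functions. So the zeros of $\mathcal F$ near $D_0$ form a $C^1$ curve parametrized by $\gamma$, and it contains every nearby ring.

Each zero is a ring. Indeed, \eqref{ring} holds by Lemma \ref{lem_reg} for $D_0$ and the $C^1$ closeness of the potentials. The bootstrap in that lemma shows that the boundaries are close in $C^2$. At its two points on $\{z=0\}$, the curve $\partial D_0$ has non-zero curvature because $F_{zz}=-P_z\ne0$. So $D^\omega$ has the form $\{|z|<g(r)\}$, and its potential decreases strictly in $z>0$.

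It remains to differentiate $\beta$. Let $\eta=\partial_\gamma F|_{\partial D}$ along the curve. Then $\partial_\gamma1_D=\eta\delta_F$ and $(I-\K)\eta=-r^{-2}$. In the inner product of $L^2(\sigma)$,
$$\frac{\beta'}\beta=\frac{\langle\eta,r^{-2}\rangle}\Gamma-\frac{3\langle\eta,1\rangle}{5M}.$$
By \eqref{Zmom}, the right-hand side is unchanged if $\eta$ is replaced by $\eta_1=\eta+tZ$. We choose $t$ so that $\langle\eta_1,w\rangle=0$. By \eqref{Z}, $(I-\K)\eta_1=tw-r^{-2}\neq0$, so $\eta_1\neq0$. Lemma \ref{lem_basic}(2) gives
$$0<\langle(I-\K)\eta_1,\eta_1\rangle=-\langle\eta_1,r^{-2}\rangle .$$
Then $\langle\eta_1,w\rangle=0$ implies $\langle\eta_1,1\rangle>0$. Hence $\beta'<0$.
\end{proof}

\subsection{The core does not split.}\ \\

\begin{lem}\label{lem_uni}
If $\lambda_2\le1$, the function $r\mapsto r^{-2}\max(F(r,0),0)$ is quasi-concave.
\end{lem}

\begin{proof}
On $\{z=0\}$ we have $(r^{-2}F)_r=r^{-3}Z$. It suffices to show that $Z(\cdot,0)$ cannot have the signs $-,+,-$ at three points $r_a<r_b<r_c$. Suppose it does. We note that $Z=\widetilde Z+w$ is positive near the axis and near infinity.

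If $(r_a,0)$ and $(r_c,0)$ lie in different components of $\{Z<0\}$ in the quadrant, we take these two components. Otherwise a path in $\{Z<0\}$ encloses the component of $\{Z>0\}$ containing $(r_b,0)$, and we take that component together with one of $\{Z<0\}$. In both cases we have two disjoint nodal domains which are bounded and stay away from the axis.

The even extensions $Z_1,Z_2$ of the restrictions of $Z$ to them satisfy $Q(Z_i,Z_j)=0$. A non-trivial combination is orthogonal to $w$ and vanishes near the axis. This contradicts Lemma \ref{lem_basic}(1), (3).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_cont}(2)]
By Theorem \ref{thm_QZ}(1), along a subsequence $v_n\to v$ in $C^{1,1/2}$ and $1_{D_n}\to\xi$ weakly, with $v=N[\xi]$. Since $v_n>W/2$ on $D_n$, we have $v\neq0$. Clearly $1_{\{F>0\}}\le\xi\le1_{\{F\geq0\}}$. On $\{F=0\}$ we have $\xi=-\Delta F=0$ almost everywhere. Thus $\xi=1_D$ for $D=\{F>0\}$.

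The limit $v$ is even and non-increasing in $z>0$. So $D$ has the form $\{|z|<g(r)\}$, and $v_z<0$ for $z>0$. Quasi-concavity passes to the limit, so $D$ is connected by Lemma \ref{lem_uni}. Hence $D$ is a ring. By Lemma \ref{lem_reg}, $0$ is a regular value of $F$, and the boundaries converge in $C^{1,1/2}$.
\end{proof}

\subsection{Rings of small flux have index one.}\ \\

\begin{proof}[Proof of Proposition \ref{prop_cont}(3)]
Let $\gamma\to0$. The compactness argument above, together with the uniqueness theorem of \cite{AF86}, shows that $v$ converges in $C^1(\R^5)$ to
$$v_H=\frac16-\frac{|x|^2}{10}\quad(|x|\le1),\qquad v_H=\frac1{15|x|^3}\quad(|x|\geq1),$$
and that $\beta\to1$. Fix $\epsilon\in(0,1/4)$. We split $\partial D$ into three parts. The constants below do not depend on $\epsilon$ or on small $\gamma$.

$\bullet$ The part $r\geq\epsilon$: Here $F\to v_H-W/2$ in $C^1$, so this part converges in $C^1$ to the corresponding part of the unit sphere.

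$\bullet$ The part $r<\epsilon$, $|z|\geq1/2$: Here $|P|\geq c$, so $d\sigma\le Cr^3dr$ on two graphs over $r$. By Hardy's inequality in $\R^4$, its contribution to $\int\chi^2d\sigma$ is at most
$$C\int_{\{r<\epsilon\}}|\chi||\chi_z|\,dm\le C\epsilon\int|\nabla\chi|^2dm .$$

$\bullet$ The part $r<\epsilon$, $|z|<1/2$: Here $\gamma/r^2=v-W/2\geq c$, so $F_r=v_r+2\gamma/r^3\geq c/r$. This part is a graph over $z$, with $d\sigma\le Cr^4dz$. Since $r^2\chi(r,z)^2\le\frac12\int_0^\infty\chi_r(s,z)^2s^3ds$, its contribution is at most $C\epsilon^2\int|\nabla\chi|^2dm$.

These descriptions show that $F(\cdot,0)$ has exactly two zeros, so $D$ is a ring. They also show that the forms $\int\chi^2d\sigma$ converge in operator norm on $\mathcal H$ to the form of Hill's vortex. For the latter, $|\nabla v_H|=1/5$ on the unit sphere. A spherical harmonic of degree $l$ is then an eigenfunction of $\K$ with eigenvalue $5/(2l+3)$. The even cylindrically symmetric harmonics have $l=0,2,4,\dots$, one for each degree. Hence $\lambda_2\to5/7<1$.
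\end{proof}

\section{Stability}\label{sec_stab}

This section proves Proposition \ref{prop_stab}. We fix a ring with $\lambda_2<1$. We use the norm
$$\|\zeta\|=\int(1+r^{-2})|\zeta|\,dm=\frac1{2\pi}\int_{\R^3}(1+r^2)|\zeta|\,dx,$$
and a bounded smooth odd function $o(z)$ which equals $z$ on a neighborhood of $\overline D$.

Let $J=E-W\mu-\gamma\nu$. For $0\le\xi\le1$ and $\zeta=\xi-1_D$, we have $F\zeta=-|F||\zeta|$. Hence
\begin{equation}\label{J}
J[1_D]-J[\xi]=\pi\Big(T^2-\int\zeta N[\zeta]\,dm\Big),\qquad T^2:=2\int|F||\zeta|\,dm .
\end{equation}

\subsection{Coercivity}\ \\

\begin{lem}\label{lem_coer}
There are $c,C,\varepsilon_0>0$ such that, if $0\le\xi\le1$, $\|\zeta\|\le\varepsilon_0$ and $\int o\,\zeta\,dm=0$, then
$$J[1_D]-J[\xi]\geq c\|\zeta\|^2-C\Big(\int w\zeta\,dm\Big)^2 .$$
\end{lem}

\begin{proof}
The operator $\K$ is compact, and $\int zP\,d\sigma>0$. By Lemma \ref{lem_basic}(2) and \eqref{odd}, there is $\theta<1$ such that
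\begin{equation}\label{gap}
\langle\K\eta,\eta\rangle\le\theta\langle\eta,\eta\rangle+C\big(\langle\eta,w\rangle^2+\langle\eta,z\rangle^2\big),\qquad\eta\in L^2(\sigma).
\end{equation}

Let $S$ be the tube of small width $s$ around $\partial D$, with signed distance $\tau$. In $S$ we have $|F|=(1+O(s))|\nabla F||\tau|$, where $\nabla F$ is taken at the foot point. Outside $S$ we have $|F|\geq cs(1+r^{-2})$. Thus
\begin{equation}\label{out}
\|\zeta1_{S^c}\|\le CT^2/s .
\end{equation}
Also $T^2\le C\|\zeta\|$, so $T$ is small with $\varepsilon_0$.

Define $\eta$ by requiring that $\eta\,d\sigma$ be the image of $\zeta1_S\,dm$ under the normal projection onto $\partial D$. On a normal segment, let $j_+$ and $j_-$ be the integrals of $|\zeta|$ over the outer and the inner half. Since $|\zeta|\le1$,
$$2\int|\tau||\zeta|\,d\tau\geq j_+^2+j_-^2 .$$
The function $\zeta$ has opposite signs on the two halves, so $|\eta|\le(1+Cs)|\nabla F|\max(j_+,j_-)$. It follows that
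\begin{equation}\label{eta}
\langle\eta,\eta\rangle\le(1+Cs)T^2,\qquad\|j_\pm\|_{L^2(\partial D)}\le CT,\qquad\|\zeta\|\le CT+CT^2/s .
\end{equation}

Let $\chi\in\mathcal H$ with $\int|\nabla\chi|^2dm=1$. On a normal segment, $\chi$ differs from its value at the foot point by at most $\sqrt s\,(\int\chi_\tau^2d\tau)^{1/2}$. Outside $S$ we use the Sobolev embedding into $L^{10/3}(\R^5)$, the bound $|\zeta|\le1$ and \eqref{out}. This gives
$$\Big|\int\chi\zeta\,dm-\int\chi\eta\,d\sigma\Big|\le C\sqrt s\,T+C(T^2/s)^{7/10}=:\kappa T .$$
By duality, $\int\zeta N[\zeta]\,dm\le\langle\K\eta,\eta\rangle+C(\kappa+\kappa^2)T^2$. In the same way, $\langle\eta,w\rangle$ and $\langle\eta,z\rangle$ differ from $\int w\zeta\,dm$ and $\int o\,\zeta\,dm$ by at most $CsT+CT^2/s$.

We first choose $s$ small and then $\varepsilon_0$ small, so that $\kappa$ is as small as we wish. The lemma follows from \eqref{J}, \eqref{gap} and \eqref{eta}.
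\end{proof}

\subsection{Proof of Proposition \ref{prop_stab}}\ \\

\begin{proof}
For data as in Definition \ref{def_stable}, the solution is global and unique, and it conserves $E$, $\mu$ and $\nu$ \cite[Lemma 3.4]{Choi}. Its velocity is bounded \cite{FS}, and $\xi$ is transported by a measure-preserving flow. So
$$d(t)=\inf_\tau\|\xi(t,\cdot+\tau e_z)-1_D\|$$
is continuous. We also use \cite[Lemma 2.3]{Choi}, which says that
\begin{equation}\label{Ediff}
|E[\xi_1]-E[\xi_2]|\le C\|r^2(\xi_1-\xi_2)\|_{L^1(\R^3)}^{1/2}\|\xi_1-\xi_2\|_{L^1(\R^3)}^{1/2}
\end{equation}
when $\xi_1,\xi_2$ are bounded in $L^1\cap L^2(\R^3)$ and $r^2\xi_1,r^2\xi_2$ are bounded in $L^1(\R^3)$.

Suppose that $d(t)\le\varepsilon_1$ at some time, where $\varepsilon_1$ is a small constant. Write $\xi(t)=\bar\xi+e$ with $\bar\xi=\min(\xi(t),1)$. The distribution of $\xi$ is conserved, so $\|e\|_{L^1\cap L^2(\R^3)}\le\delta$. Moreover $p:=\mu[e]\le C\varepsilon_1$.

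Translating $1_D$ by a small amount $\tau$ changes $\int o\,1_D\,dm$ by $\tau M$. By the intermediate value theorem, we can therefore translate $\xi(t)$ so that $\zeta=\bar\xi-1_D$ satisfies $\int o\,\zeta\,dm=0$ and $\|\zeta\|\le C\varepsilon_1$. The conservation laws and \eqref{Ediff} give
$$J[1_D]-J[\bar\xi]\le-Wp+C\delta^{1/2},\qquad\Big|\int w\zeta\,dm\Big|\le C(p+\delta).$$
By Lemma \ref{lem_coer},
$$c\|\zeta\|^2+Wp\le Cp^2+C\delta^{1/2}.$$
For small $\varepsilon_1$ the term $Cp^2$ is absorbed, and we obtain $d(t)\le\|\zeta\|+\|e\|\le C\delta^{1/4}$.

If $\delta$ is small, continuity shows that this bound holds for all $t\geq0$. Finally, with the same translation,
$$\|\xi(t)-1_D\|_{L^2(\R^3)}\le\|e\|_{L^2(\R^3)}+\|\zeta\|_{L^1(\R^3)}^{1/2}\le C\delta^{1/8}.\qedhere$$
\end{proof}

\end{document}
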